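# Theory for Nonlinear Mie Scattering from Large Metal Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-size behavior of the $n$-th harmonic radiated by an absorbing sphere, for every $n\ge2$, from the exact solution of Maxwell's equations. Surface-charge, dipole-sheet and bulk sources are treated together. The angular pattern converges, uniformly in all directions, to an explicit reflection pattern without a diffraction peak. What remains in the forward direction is a weak lobe, generated on the shadow boundary, whose amplitude relative to the reflected light falls as $(ka)^{-(n-1)/3}$. We determine its profile and its coefficient. In the surface-charge model the forward-to-backward ratio of odd harmonics grows as $(ka)^{(n-1)/3}$, compared with $(ka)^2$ in linear optics. For the bulk third harmonic the ratio tends to zero, so the Mie effect is reversed.

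## I. Introduction

This paper concerns harmonic generation by a metal sphere whose radius $a$ is large compared with the wavelength $2\pi/k$. We ask what becomes of the angular pattern, and of its forward-backward asymmetry, as $x=ka\to\infty$.

In linear optics the answer is classical [1,2]. An absorbing sphere of refractive index $N$ produces specular reflection and a narrow Fraunhofer peak. The peak carries a finite share of the scattered power, and

$$I_{\rm forw}/I_{\rm back}\simeq x^2\,|(N+1)/(N-1)|^2. \tag{1}$$

Östling et al. [3] modeled the source of the $n$-th harmonic by the $n$-th power of the induced surface charge. Dewitz, Hübner and Bennemann [4] computed the resulting patterns in second and third harmonic generation (SHG, THG) for $x\lesssim10$. They found the forward enhancement, or Mie effect, to be stronger than in linear scattering, and noted that their series could not reach the optical limit.

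Later work gave the small-sphere limit [5], approximations for weak index contrast [6], and exact multipole series for dipole-sheet and bulk sources [7–9]. These series are summed numerically, and the number of terms grows with $x$. The work closest to our question is that of Kasparian et al. [10] on THG from transparent droplets with $62<x<248$. They found a size-stable pattern with comparable forward and backward maxima, which they related to resonances and to the onset of geometrical optics. To our knowledge, no large-size law has been derived from nonlinear Mie theory.

Our main results are three such laws for absorbing spheres. Theorem 1 gives the limiting pattern in all directions, with an error bound that is optimal for $n\le4$. Theorem 2 gives the forward lobe, which ray optics misses. Theorem 3 gives the forward-to-backward ratio in the model of Ref. [4] and shows that the trend found there for THG does not persist.

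Several ingredients are known. Harmonic reflection from a plane goes back to Bloembergen and Pershan [11], and reciprocity was used for particles in Ref. [12]. The shadow-boundary function is Fock's [13], and Poisson summation of Mie series is standard [2]. Estimates like our Lemma 1 were proved for impenetrable obstacles by Melrose and Taylor [14]. Here we prove them for the vector field of an absorbing sphere.

Section II contains the analysis of the linear field and of the sources. Section III gives the angular dependence, the forward lobe, the asymmetry and the integrated intensities. Section IV summarizes the results.

## II. Theory

We use Gaussian units and the time dependence $e^{-i\omega t}$. A nonmagnetic sphere in vacuum is illuminated by the undepleted wave $\mathbf e\,e^{ik\mathbf d\cdot\mathbf r}$, with $\mathbf d=\mathbf e_z$ and $\mathbf e=\mathbf e_x$. We write $\epsilon_j=N_j^2=\epsilon(j\omega)$ with ${\rm Im}\,N_j>0$, and assume

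$${\rm Im}\,\epsilon_1>0,\qquad {\rm Im}\,\epsilon_n>0 .$$

The material and $n$ are fixed as $x\to\infty$, and constants may depend on them. A quantity is called *negligible* if it and its derivatives are $O(x^{-L})$ for every $L$. We set

$$X=nx,\quad \delta=(2/x)^{1/3},\quad \mu=-\cos\theta,\quad \kappa=\sqrt{\epsilon-1+\mu^2}\quad({\rm Im}\,\kappa>0). \tag{2}$$

The illuminated side is $\mu>0$. The frequency index is omitted in Secs. II.A and II.B.

### A. Linear field on the surface

The Fresnel factors

$$f_E=\frac{\epsilon}{\epsilon\mu+\kappa},\qquad f_T=\frac{\kappa}{\epsilon\mu+\kappa},\qquad f_M=\frac1{\mu+\kappa} \tag{3}$$

define the vector

$$\mathbf t=\cos\phi\,(f_E\sin\theta\,\hat{\mathbf r}-f_T\hat{\boldsymbol\theta})-f_M\sin\phi\,\hat{\boldsymbol\phi}. \tag{4}$$

On a flat surface the total field amplitude would be $2\mu\mathbf t$.

Let $\psi_l$ and $\xi_l$ be the regular and outgoing Riccati–Bessel functions. Put $\Lambda_l=\xi_l'(x)/\xi_l(x)$, $Z_l=N\psi_l'(Nx)/\psi_l(Nx)$, and

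$$G^E_l=\frac{i}{\Lambda_l-Z_l/\epsilon},\qquad G^M_l=\frac{i}{\Lambda_l-Z_l},\qquad G^T_l=\frac{iZ_l}{\epsilon}G^E_l=1+i\Lambda_lG^E_l. \tag{5}$$

The boundary conditions and the Wronskian $\psi_l\xi_l'-\psi_l'\xi_l=i$ fix the radial functions of the total field at $r=a$. The transverse magnetic (TM) function is $G^E_l/\xi_l$, its derivative is $-iG^T_l/\xi_l$, and the transverse electric function is $G^M_l/\xi_l$.

The Mie series has no term $l=0$. We supply one by setting $Z_0=-iN$, so that $G_0^T=G_0^M=1/(1+N)$. For $\alpha=E,T,M$ let

$$S_\alpha(\mu)=\frac1x\sum_{l\ge0}(2l+1)(-i)^l\frac{G^\alpha_l}{\xi_l}P_l(\mu),\qquad I_\alpha(\mu)=\int_{-1}^{\mu}S_\alpha\,d\mu'. \tag{6}$$

If $c_\alpha$ is the term $l=0$ of $S_\alpha$, then $I_\alpha(1)=2c_\alpha$ and $c_T=c_M=ie^{-ix}/[x(1+N)]$. Legendre's equation gives

$$T_\alpha\equiv\frac1x\sum_{l\ge1}\frac{(2l+1)(-i)^l}{l(l+1)}\frac{G^\alpha_l}{\xi_l}P_l'(\mu)=\frac{c_\alpha}{1-\mu}-\frac{I_\alpha}{1-\mu^2}. \tag{7}$$

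We insert this in the Mie series [1], whose angular functions are $\pi_l=P_l'$ and $\tau_l=l(l+1)P_l-\mu P_l'$. The constants $c_\alpha$ cancel, and the total field just outside the sphere is exactly

$$
\begin{aligned}
E_r&=\frac ix\sin\theta\cos\phi\;S_E'(\mu),\\
E_\theta&=-\cos\phi\left[S_T-\frac{I_M-\mu I_T}{1-\mu^2}\right],\\
E_\phi&=-\sin\phi\left[S_M-\frac{I_T-\mu I_M}{1-\mu^2}\right].
\end{aligned}\tag{8}
$$

### B. Surface field of a large sphere

A function $b$, of $\mu$ or on the unit sphere, belongs to the class $\mathcal S^r$ if for all $j$ and $L$

$$|\partial^jb|\le C_{jL}\,(\delta+|\mu|)^{r-j}\,(1+\mu_-/\delta)^{-L},\qquad \mu_-=\max(-\mu,0). \tag{9}$$

Such a function varies on the scale $\delta$ at the shadow boundary and is negligible in the deep shadow. With $\mathcal A={\rm Ai}-i\,{\rm Bi}$, Fock's function is the improper integral

$$g(\tau)=\frac{e^{-i\tau^3/3}}{\pi}\int_{-\infty}^{\infty}\frac{e^{-iu\tau}}{\mathcal A(u)}\,du. \tag{10}$$

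**Lemma 1.** *We have $S_\alpha=e^{-ix\mu}b_\alpha$ with $b_\alpha\in\mathcal S^1$. Moreover*

$$b_\alpha=2\mu f_\alpha+O(x^{-1}\mu^{-2})\quad(\mu\ge\delta),\qquad \delta^{-1}b_\alpha(\delta\tau)\to f_\alpha(0)\,g(\tau), \tag{11}$$

*where the limit is locally uniform in $\tau$.*

*Proof.* We omit $\alpha$ and write $\nu=l+\frac12$, $s=\nu/x$.

*Step 1: the interior.* The function $y_l(\rho)=\psi_l(N\rho)/\psi_l(Nx)$ solves $y''+[\epsilon-l(l+1)/\rho^2]y=0$ with $y(0)=0$ and $y(x)=1$. Multiplying by $\bar y$ and integrating gives $Z_l=U-\epsilon V$, where

$$U=\int_0^x\Big(|y'|^2+\frac{l(l+1)}{\rho^2}|y|^2\Big)d\rho\ge\frac1x,\qquad V=\int_0^x|y|^2d\rho .$$

Since ${\rm Im}\,\Lambda_l>0\ge{\rm Re}\,\Lambda_l$, both denominators in (5) are at least $U/C$ in modulus. With $|\Lambda_l|\le1+l/x$ this gives $|G_l|\le C(x+l)$. For $s\ge2$, $|\xi_l|$ grows exponentially in $\nu$, so these terms are negligible.

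For $s\le3$, let $Y$ be the WKB solution on $[x/2,x]$, taken to high order, with $Y(x)=1$ and leading logarithmic derivative $-i(\epsilon-s^2x^2/\rho^2)^{1/2}$. It decays exponentially inward. After a cutoff near $x/2$, its residual is $O(x^{-L})$ in $L^2$. Green's identity and $V=-{\rm Im}\,Z_l/{\rm Im}\,\epsilon$ give

$$|Z_l-Y'(x)|\le Cx^{-L}V^{1/2}\le Cx^{-L}|Z_l|^{1/2}.$$

Hence $Z_l$ has a complete expansion in $1/x$, smooth and even in $s$, with leading term $-i\sqrt{\epsilon-s^2}$.

*Step 2: the coefficients.* The functions $\Lambda$ and

$$i^{l+1}\xi_l=e^{i\pi(\nu+1/2)/2}(\pi x/2)^{1/2}H^{(1)}_\nu(x)$$

are even in $\nu$. For $|s|\le3/4$, steepest descent on Sommerfeld's integral gives Debye's complete expansion of the latter, uniformly down to $\nu=0$. Its leading term is $(1-s^2)^{-1/4}e^{ix\Phi}$, with $\Phi=\sqrt{1-s^2}+s\arcsin s$.

For $1/2\le s\le3$, Olver's uniform expansions [15, §10.20] read

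$$\xi=(\pi/\delta)^{1/2}[a_1\mathcal A(v)+\delta^4a_2\mathcal A'(v)],\qquad \xi'=(\pi/\delta)^{1/2}[\delta a_3\mathcal A'(v)+\delta^3a_4\mathcal A(v)].$$

Here $v=\delta^{-2}v_0(s)$, where $v_0$ is smooth and increasing, $v_0(1)=0$ and $v_0'(1)=2$. The $a_i$ have complete expansions in $1/x$ with smooth coefficients. The leading term of $a_1$ never vanishes and equals 1 at $s=1$.

We replace all these expansions by smooth asymptotic sums, cut off in $2<|s|<3$. This changes $S$ negligibly and turns $G/(i^{l+1}\xi)$ into a smooth even function $\mathcal E(\nu)$ of compact support.

The denominators in (5) now stay away from zero, because $\sqrt{\epsilon-s^2}$ and $\sqrt{\epsilon-s^2}/\epsilon$ have positive real parts. The function $\mathcal A$ has no real zeros, and $\partial_v^j(\mathcal A'/\mathcal A)=O((1+|v|)^{1/2-j})$. Therefore $|\partial_s^jG|\le C(\delta^2+|1-|s||)^{-j}$.

The large-argument expansions of $\mathcal A$ then give two descriptions of $\mathcal E$. For $s=\sin\beta$ with $\cos\beta\ge\delta$,

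$$\mathcal E=e^{-ix\Phi}\gamma(\beta),\qquad \gamma=(\cos\beta)^{1/2}\big[f(\cos\beta)+O(x^{-1}\cos^{-3}\beta)\big], \tag{12}$$

and each $\beta$-derivative costs a factor $C/\cos\beta$, also in the error term. With $u=(\nu-x)\delta$,

$$\mathcal E=e^{-i\pi(\nu+1/2)/2}(\delta/\pi)^{1/2}\tilde\gamma(u),\qquad \tilde\gamma\to f(0)/\mathcal A(u). \tag{13}$$

The convergence holds with all derivatives on compact sets. On $u\ge-5$, $\tilde\gamma$ and its derivatives decrease rapidly, uniformly in $x$.

*Step 3: the Fourier transform.* Define the odd function

$$J(t)=\int s\,\mathcal E(\nu)e^{i\nu t}d\nu\equiv(2\pi x)^{1/2}e^{-i\pi/4}e^{-ix\cos t}B(t).$$

Take $t\ge0$ and put $\eta=\pi/2-t$. Split $\mathcal E$ smoothly into an edge piece supported in $u\ge-5$, its mirror image, and dyadic pieces on which $\cos\beta$ is comparable with $c=2^m\delta$. The pieces near $\nu=-x$ satisfy the bounds below with $t+\pi/2$ in place of $|\eta|$, and are negligible.

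By (13), the edge piece contributes $(\delta/2\pi)e^{ix(\sin\eta-\eta)}$ times a rapidly decreasing function of $\eta/\delta$. Its contribution to $\partial^jB$ is thus at most

$$C\delta^{1-j}(1+|\eta|/\delta)^{-L}. \tag{14}$$

A dyadic piece contributes a constant times $x^{1/2}\int e^{ix\Psi}\gamma\sin\beta\cos\beta\,d\beta$, with its cutoff understood. Here

$$\Psi=(t-\beta)\sin\beta-\cos\beta+\cos t,\qquad \partial_\beta\Psi=(t-\beta)\cos\beta .$$

Put $D=c+|\eta|$. Unless $\eta$ is positive and comparable with $c$, we have $|t-\beta|\ge D/C$ on the support. Each integration by parts then gains $(xc^2D)^{-1}$, and each $t$-derivative costs at most $CxD^2$. The contribution to $\partial^jB$ is bounded by $Cx^{1/2}c^{5/2}(xD^2)^j(xc^2D)^{-L}$ for every $L$. These bounds sum to (14).

A bounded number of pieces have $c$ comparable with $\eta$. Rescale $\pi/2-\beta$ and $\eta$ by $c$. The phase becomes $xc^3$ times a uniformly smooth function with one nondegenerate critical point, $\beta=t$, and critical value zero. Stationary phase with parameters [16, §7.7] and (12) give, for $\eta\ge\delta$,

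$$\partial^jB=O(\eta^{1-j}),\qquad \partial^j\big[B-\sin t\cos t\,f(\cos t)\big]=O(x^{-1}\eta^{-2-j}).$$

For $t\ge3\pi/4$, (14) shows that $J$ is negligible and decays rapidly in $t$. At $\eta=\delta\tau$, every piece converges by (13) and the bounds are summable. Hence $\delta^{-1}B\to\frac12f(0)g(\tau)$.

*Step 4: return to the sphere.* The Mehler–Dirichlet formula for $P_l$, followed by Poisson summation, gives

$$S(\mu)=\frac{\sqrt2}{\pi}\int_{\arccos\mu}^{\pi}\frac{\Sigma(t)\,dt}{\sqrt{\mu-\cos t}},\qquad \Sigma(t)=\sum_{\nu\in\mathbb Z+1/2}s\,\mathcal E\,e^{i\nu t}=\sum_{j\in\mathbb Z}(-1)^jJ(t+2\pi j). \tag{15}$$

The terms $j\ne0$ are negligible. So is the part of $\Sigma$ with $\cos t<-1/2$, removed by a smooth cutoff. That part contributes negligibly to $S$, because the Legendre coefficients of (15) are the sine coefficients of $\Sigma$. Since $B$ is odd, the remaining $B/\sin t$ is a smooth function of $\cos t$, and it lies in $\mathcal S^1$.

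Let $b\in\mathcal S^r$ vanish near $-1$, and let $\lambda=\frac12$ or $1$. Then

$$\int_{-1}^{\mu}e^{-ix\mu'}b(\mu')(\mu-\mu')^{\lambda-1}d\mu'=\Gamma(\lambda)\Big(\frac ix\Big)^{\lambda}e^{-ix\mu}\Big[b(\mu)+\frac{\tilde b(\mu)}x\Big],\qquad \tilde b\in\mathcal S^{r-1}. \tag{16}$$

Indeed, repeated integration by parts produces multiples of $x^{-j}b^{(j)}(\mu)$. The remainder after $L$ steps gains $(x\delta)^{-L}$, and $x\delta=2\delta^{-2}$. Applying (16) with $\lambda=\frac12$ to (15) shows that $b_\alpha-2B/\sin t\in x^{-1}\mathcal S^0$. This proves the lemma. ∎

**Lemma 2.** *The surface field is $\mathbf E=e^{-ix\mu}\mathbf A$, with Cartesian components of $\mathbf A$ in $\mathcal S^1$, and*

$$\mathbf A=2\mu\mathbf t+O(x^{-1}\mu^{-2})\quad(\mu\ge\delta),\qquad \delta^{-1}\mathbf A\big|_{\mu=\delta\tau}\to g(\tau)\,\mathbf t\big|_{\mu=0}. \tag{17}$$

*Proof.* By (16), $I_\alpha\in x^{-1}e^{-ix\mu}\mathcal S^1$. The numerators in (8) vanish at $\mu=1$, since $c_T=c_M$. They also vanish at $\mu=-1$ and are negligible nearby. Division by $1-\mu^2$ therefore preserves the class, and (17) follows from (11).

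It remains to check smoothness at the poles. Call the two brackets in (8) $p_1$ and $p_2$, and let $\mathbf e_t$ be the tangential part of $\mathbf e$. The tangential field equals

$$p_2\,\mathbf e_t-\frac{p_1-\mu p_2}{1-\mu^2}\,(\mathbf e\cdot\hat{\mathbf r})\,\nabla\mu .$$

Continuity of the field forces $p_1-\mu p_2=0$ at $\mu=\pm1$, so this quotient also preserves the class. ∎

### C. Sources and radiated fields

Write the harmonic far field in the direction $\mathbf d'$ as $a\,\mathbf F\,e^{inkr}/r$. Let $\mathbf W$ be the total linear field at frequency $n\omega$ for a unit plane wave traveling along $-\mathbf d'$ with polarization $\mathbf e'$. By reciprocity, a polarization $\mathbf P$ radiates

$$a\,\mathbf e'\cdot\mathbf F=(nk)^2\int\mathbf P\cdot\mathbf W\,d^3r .$$

Lemma 2 applies to $\mathbf W=e^{-iX\mu'}\mathbf A'$, with $\mu'=\mathbf d'\cdot\hat{\mathbf r}$. We denote the vectors (4) of the pump and of $\mathbf W$ by $\mathbf t_1$ and $\mathbf t_n$, each formed in its own polar coordinates. Every source will enter the results through a single coupling function $\Pi$, needed only where $\mu=\mu'\ge0$.

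**1. Dipole sheet.** Let $\mathbf p/(nk)$ be a dipole moment per area placed just outside the metal, with $\mathbf p=\mathcal P(\hat{\mathbf r},\mathbf E)$. Here $\mathcal P$ is any homogeneous polynomial of degree $n$ in $\mathbf E$ with coefficients smooth in $\hat{\mathbf r}$. This includes the surface tensors of Refs. [5,7–9]. Then $\mathbf p=e^{-iX\mu}\mathbf a$ with $\mathbf a\in\mathcal S^n$, and

$$\mathbf e'\cdot\mathbf F=X\int e^{-iX(\mu+\mu')}\,\mathbf a\cdot\mathbf A'\,d\Omega,\qquad \Pi=\mathcal P(\hat{\mathbf r},\mathbf t_1)\cdot\mathbf t_n. \tag{18}$$

**2. Bulk polarization.** Let $\mathbf P=\mathcal P_b(\mathbf E,k^{-1}\nabla\mathbf E)$ inside the metal, with $\mathcal P_b$ a homogeneous polynomial of degree $n$.

At $\rho=kr=x-\zeta$ the linear field is given by (8), with prefactors $x^2/(\epsilon\rho^2)$ for the radial and $x/\rho$ for the tangential components. The multipliers become $G^Ey_l$, $iG^Ey_l'/\epsilon$ and $G^My_l$, where for $l=0$ we take $y_0=e^{iN\zeta}$.

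The bounds on $U$ in Step 1 keep the terms $s\ge2$ negligible. For the other terms, $y_l-Y$ vanishes at both ends and has residual $O(x^{-L})$. The same energy identity shows that it is negligible. For $\zeta\le x/4$ we have

$$Y=e^{i\zeta\sqrt{\epsilon-s^2}}+O(x^{-1}e^{-\zeta/C}),$$

together with its derivatives in $s$ and $\zeta$.

The proofs of Lemmas 1 and 2 use only the evenness, derivative bounds and limits of the multipliers, and the equality $c_T=c_M$. They therefore apply at depth $\zeta$, with an extra factor $e^{-\zeta/C}$ in the bounds and with $\mathbf t$ replaced by $e^{i\kappa\zeta}\mathbf t^{\rm in}$. Here $\mathbf t^{\rm in}$ is $\mathbf t$ with its radial component divided by $\epsilon$. The field is then negligible on $\rho=3x/4$, and hence inside this sphere, since ${\rm Im}\,\epsilon>0$.

The gradient $k^{-1}\nabla\mathbf E$ obeys the same estimates. Its leading terms carry the additional factor $i\mathbf K$, where $\mathbf K=-\sin\theta\,\hat{\boldsymbol\theta}-\kappa_1\hat{\mathbf r}$.

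Thus $\mathbf e'\cdot\mathbf F$ is a superposition of integrals of the form (18), with weight $n(1-\zeta/x)^2d\zeta$ and exponentially decreasing bounds. Integrating the depth factor $e^{in(\kappa_1+\kappa_n)\zeta}$ gives

$$\Pi=\frac{i}{\kappa_1+\kappa_n}\,\mathcal P_b(\mathbf t_1^{\rm in},\,i\mathbf K\otimes\mathbf t_1^{\rm in})\cdot\mathbf t_n^{\rm in}. \tag{19}$$

**3. Surface charge.** In Refs. [3,4] the normal displacement at $n\omega$ jumps by $4\pi\sigma_n$, the tangential electric field is continuous, and only TM waves are radiated. The source is the $n\omega$ part of the $n$-th power of the linear charge, that is, $\sigma_n=\chi E_r^n$ with a constant $\chi$. We work from this definition and do not use the coupling coefficients printed in Ref. [4].

These conditions describe the tangential sheet $\mathbf p=X\nabla\varphi$ on the unit sphere, where $-\Delta\varphi$ is $\sigma_n$ minus its mean. The TM part of the tangential field of $\mathbf W$ is $X^{-1}\nabla w$, with $w=X(\mathbf e'\cdot\hat{\mathbf r})T_T(\mu')$ taken at frequency $n\omega$. Hence, by (7),

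$$\mathbf e'\cdot\mathbf F=X\!\int\sigma_nw\,d\Omega,\qquad w=\frac{\mathbf e'\cdot\hat{\mathbf r}}{1-\mu'^2}\left[\frac{i(1+\mu')e^{-iX}}{1+N_n}-XI_T(\mu')\right]. \tag{20}$$

In particular $|w|\le C/\varrho'$, where $\varrho'$ is the angular distance from $\mathbf d'$.

This source is nonlocal, but it can be reduced to the form (18). Let $\varrho$ be the distance from the illuminated pole, near which $|\partial^jA_r^n|\le C\varrho^{n-j}$. Remove smoothly the part of $\sigma_n$ in $\varrho\lesssim\varrho_0=x^{-4/9}$. By (20), this changes $\mathbf F$ by

$$O(x\varrho_0^{\,n+1})=O(\delta^{n-1})\ \ \text{in general},\qquad O(x\varrho_0^{\,n+2})=o(\delta^{n-1})\ \ \text{for }\mathbf d'\text{ near }\mathbf d. \tag{21}$$

Remove also the negligible part near the opposite pole. For the rest, solve $-\Delta\varphi=\sigma_n$ by iteration, using

$$\Delta(e^{-iX\mu}b)=e^{-iX\mu}\big[-X^2\sin^2\theta\;b-iX(2\nabla\mu\cdot\nabla+\Delta\mu)b+\Delta b\big].$$

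Each step gains $(x\varrho^2)^{-1}\le Cx^{-1/9}$ near the pole and $[x(\delta+|\mu|)]^{-1}\le C\delta^2$ elsewhere. After enough steps the residual contributes $O(x^{-L})$ to (20). We obtain (18), with $\mathbf a$ equal to the cutoff times $\mathcal P(\hat{\mathbf r},\mathbf A)$ plus a correction, where

$$\mathcal P(\hat{\mathbf r},\mathbf E)=-i\chi E_r^n\,\hat{\boldsymbol\theta}/\sin\theta. \tag{22}$$

Away from the pole, $\mathbf a\in\mathcal S^n$ and the correction lies in $x^{-1}\mathcal S^{n-1}$. Near the pole, $|\partial^j\mathbf a|\le C\varrho^{n-1-j}$ and the correction is $O(x^{-1}\varrho^{n-3})$. The coupling function is given by (18) and (22).

### D. The shadow-boundary constant

The forward amplitude will contain an integral over a product of Fock functions. To obtain a true power law we must know that this oscillatory integral is not zero. Define

$$h(y)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{yz}}{{\rm Ai}(z)}\,dz,\qquad K_n=\int_{-\infty}^{\infty}h(y)^n\,h(-n^{1/3}y)\,dy. \tag{23}$$

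Up to scaling, $h$ is Groeneboom's function for Brownian motion with parabolic drift [17]. The argument for $h\ge0$ below follows Ref. [18].

**Lemma 3.** *$K_n>0$, and*

$$\int_{-\infty}^{\infty}g(\tau)^n\,g(-n^{1/3}\tau)\,d\tau=e^{i\pi(n+2)/6}K_n. \tag{24}$$

*Proof.* Since $1/{\rm Ai}$ decays like $\exp(-|z|^{3/2}/C)$ on vertical lines, $h$ is entire of order at most 3. Shifting the contour to ${\rm Re}\,z=\pm1$ shows that $h$ decays exponentially on the real axis.

The zeros $-z_j$ of Ai are negative, and

$${\rm Ai}(z)={\rm Ai}(0)\,e^{-b_0z}\prod_j(1+z/z_j)\,e^{-z/z_j}$$

with real $b_0$. Hence ${\rm Ai}(0)/{\rm Ai}(z)$ is the Laplace transform of the law of $-b_0+\sum_j(\mathsf E_j-1)/z_j$, where the $\mathsf E_j$ are independent unit exponential variables. So ${\rm Ai}(0)h$ is a probability density. Being analytic, it is positive almost everywhere, and $K_n>0$.

In (10) insert $\mathcal A(u)=2e^{-i\pi/3}{\rm Ai}(z)$ with $z=e^{2\pi i/3}u$. Rotate the rays $\arg z=2\pi/3$ and $-\pi/3$ to the imaginary axis. The connecting arcs contribute $O(|z|^{-1/4})$, and we find

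$$g(\tau)=e^{i\pi/6}e^{-i\tau^3/3}\,h(-e^{-i\pi/6}\tau).$$

The cubic phases cancel in the product (24). What remains is $e^{i\pi(n+1)/6}\int H(e^{-i\pi/6}\tau)\,d\tau$, with $H(y)=h(-y)^nh(n^{1/3}y)$.

Lemma 1 implies $|g(\tau)|\le C(1+|\tau|)(1+\tau_-)^{-L}$. Thus $y^2H$ is bounded on the line $e^{-i\pi/6}\mathbb R$, as well as on $\mathbb R$. The two sectors between these lines have opening $\pi/6$, and $H$ has order at most $3<6$. By the Phragmén–Lindelöf theorem, $y^2H$ is bounded in the sectors. Rotating the contour to the real axis gives (24). ∎

## III. Results

Theorems 1 and 2 hold for all three sources, and for sums of them.

### A. Angular dependence

Let $\vartheta$ be the scattering angle and $q=|\mathbf d'-\mathbf d|=2\sin(\vartheta/2)$. The specular point is $\hat{\mathbf r}_*=(\mathbf d'-\mathbf d)/q$, where $\mu=\mu'=q/2$.

**Theorem 1.** *Uniformly in $\mathbf d'$ and $\mathbf e'$, including the forward and backward directions,*

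$$\mathbf e'\cdot\mathbf F=2\pi i\,q^n\,e^{-iXq}\,\Pi(\hat{\mathbf r}_*)+O\big(x^{-\min(n-1,3)/3}\big). \tag{25}$$

*For $q=0$ the first term is zero.*

*Proof.* Suppose first that $\mathbf a\in\mathcal S^n$, and put $\bar q=q+\delta$. We have $\mu+\mu'=q\,\hat{\mathbf r}_*\cdot\hat{\mathbf r}$. If $|\mu|>2\bar q$, the point therefore lies in the shadow of one of the two waves, at depth at least $|\mu|/2$. By (9),

$$|\partial^j(\mathbf a\cdot\mathbf A')|\le C\delta^{-j}\,\bar q^{\,n+1}(1+|\mu|/\bar q)^{-2}. \tag{26}$$

If $q\le2\delta$, this bounds (18) by $Cx\delta^{n+2}=O(\delta^{n-1})$. The first term of (25) is then $O(\delta^n)$.

If $q>2\delta$, isolate smoothly the caps of radius $q/8$ around $\pm\hat{\mathbf r}_*$.

* On the cap around $\hat{\mathbf r}_*$, both $\mu$ and $\mu'$ are comparable with $q$. The amplitude has size $q^{n+1}$ and varies on the scale $q$. Stationary phase, with large parameter $Xq^3$, gives $2\pi iq^{-1}e^{-iXq}(\mathbf a\cdot\mathbf A')(\hat{\mathbf r}_*)+O(x^{-1}q^{n-3})$. By (17), this is the first term of (25), with an error of the same order.
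* The opposite cap lies in the shadow. It contributes $O(xq^{n+3}(\delta/q)^L)=O(\delta^n)$.
* Elsewhere the gradient of the phase exceeds $xq^2/C$, so each integration by parts gains $(xq^2\delta)^{-1}\le(\delta/q)^2$. By (26), the contribution is $O(xq^{n+2}(\delta/q)^{2L})=O(\delta^{n-1})$.

Since $x^{-1}q^{n-3}\le C\delta^{\min(n,3)}$, this proves (25) for sheets. For bulk sources we integrate the result over the depth.

For the charge source, (21) lies within the stated error, and only the part of $\mathbf a$ in $\varrho\le1/2$ needs a separate argument. If $q\le1/2$, then $\mathbf A'$ is negligible there. If $q>1/2$, the amplitude varies on scales of at least $\varrho_0$, and $x\varrho_0^2=x^{1/9}$. The stationary-phase expansion [16, Theorem 7.7.5] therefore holds with a remainder of arbitrarily high order.

If $\hat{\mathbf r}_*$ lies in this cap, $\mathbf A'$ has bounded derivatives there. The terms of order $j\ge1$ are then

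$$O\big(x^{-j}(1+\varrho_0^{\,n-1-2j})\big)=O(x^{-1}+\varrho_0^{\,n-1}).$$

Removing the cutoff and the correction to (22) from the leading term costs the same amount. As $\varrho_0<\delta$, (25) follows. ∎

The limiting intensity is independent of the size and is $O(\vartheta^{2n})$ near the forward direction. For the model of Ref. [4], the light is polarized in the scattering plane, and

$$|\mathbf F|^2\to4\pi^2|\chi|^2(2\mu)^{2n}(1-\mu^2)^{n-1}\cos^{2n}\!\phi\,\left|\frac{\epsilon_1}{\epsilon_1\mu+\kappa_1}\right|^{2n}\left|\frac{\kappa_n}{\epsilon_n\mu+\kappa_n}\right|^2, \tag{27}$$

where $\mu=\sin(\vartheta/2)$ and $\phi$ is the azimuth of $\mathbf d'$.

Capretti et al. [9] left open how important the bulk term $(\mathbf E\cdot\nabla)\mathbf E$ is for SHG in curved geometries. For large absorbing spheres we can answer this. Since $\mathbf K\cdot\mathbf t_1^{\rm in}=0$, its coupling function (19) vanishes. It contributes neither to the limiting pattern nor, at leading order, to the forward lobe derived next.

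### B. The forward lobe

**Theorem 2.** *Let $\mathbf d'=\mathbf d+\boldsymbol\Theta/X+O(X^{-2})$ with $\boldsymbol\Theta\perp\mathbf d$. Uniformly for bounded $\boldsymbol\Theta$,*

$$\mathbf e'\cdot\mathbf F=2n^{2/3}e^{i\pi(n+2)/6}K_n\Big(\frac2x\Big)^{(n-1)/3}\left[\int_0^{2\pi}\Pi\,e^{-i\boldsymbol\Theta\cdot\hat{\mathbf r}}\,d\phi+o(1)\right]. \tag{28}$$

*The integral runs over the shadow boundary $\mu=0$, and $\Pi$ is evaluated for $\mathbf d'=\mathbf d$.*

*Proof.* In (18) put $\mu=\delta\tau$. Then $\mu'=-\delta\tau+O(1/x)$, and the phase factor tends to $e^{-i\boldsymbol\Theta\cdot\hat{\mathbf r}}$. The width of the transition region of $\mathbf W$ is $(2/X)^{1/3}=n^{-1/3}\delta$. By (17),

$$\delta^{-n-1}\,\mathbf a\cdot\mathbf A'\to n^{-1/3}\,g(\tau)^n\,g(-n^{1/3}\tau)\,\Pi .$$

By (26), the left side is bounded by $C(1+|\tau|)^{-2}$. Dominated convergence, $X\delta^{n+2}=2n\delta^{n-1}$ and Lemma 3 give (28).

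For bulk sources, dominated convergence also applies to the depth integral. For the charge source, $\mathbf A'$ is negligible near the illuminated pole, and the second estimate in (21) controls the removed part. ∎

The lobe is the diffraction pattern of a ring, whereas the linear peak is that of a disk. The reason is that the pump and the reciprocal wave illuminate opposite hemispheres. They overlap only in a belt of width $\delta$, where both are of order $\delta$.

The constant $K_n$ depends neither on the material nor on the source. Since $K_n>0$, the exponent in (25) cannot be improved for $n\le4$, unless $\Pi$ vanishes on the whole shadow boundary.

For the charge source, $\Pi=-i\chi(\epsilon_1/\sqrt{\epsilon_1-1})^n\cos^n\!\phi\,(\mathbf e'\cdot\hat{\mathbf r})$ on this boundary. In the plane of polarization, with $\Theta=nka\vartheta$,

$$|\mathbf F|=4\pi n^{2/3}K_n|\chi|\left|\frac{\epsilon_1}{\sqrt{\epsilon_1-1}}\right|^n\Big(\frac2x\Big)^{(n-1)/3}\left[\left|\frac{d^{\,n+1}J_0(\Theta)}{d\Theta^{n+1}}\right|+o(1)\right], \tag{29}$$

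where $J_0$ is the Bessel function. To leading order, the lobe does not depend on $\epsilon_n$. Its minima lie at fixed values of $nka\vartheta$, so they determine the radius without knowledge of the optical constants.

### C. Forward and backward scattering

For odd $n$, let $I_{\rm forw}$ and $I_{\rm back}$ be the intensities at $\vartheta=0$ and $\vartheta=\pi$. The limit (27) vanishes in both directions, so their ratio requires a finer calculation.

**Theorem 3.** *For the charge source and $n=2m+1\ge3$,*

$$\frac{I_{\rm forw}}{I_{\rm back}}=\left[\frac{n^{2/3}K_n\,|1+N_n|}{m!\,(2^m-\frac12)}\right]^2\left|\frac{N_1(N_1+1)}{2\sqrt{\epsilon_1-1}}\right|^{2n}(4n^3x)^{(n-1)/3}\,[1+o(1)]. \tag{30}$$

*Proof.* In both directions $\mathbf F$ is parallel to $\mathbf e$ by symmetry. Let $\langle\cdot\rangle$ denote the azimuthal mean. The forward amplitude is (29) at $\Theta=0$, where the modulus of the derivative equals $\langle\cos^{n+1}\phi\rangle$.

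In the backward direction $\mu'=\mu$. By Sec. II.B,

$$E_r=(\mathbf e\cdot\hat{\mathbf r})\,e^{-ix\mu}b(\mu),\qquad XI_T=e^{-iX\mu}\hat b(\mu),\qquad b,\hat b\in\mathcal S^1,$$

with $b(1)=2N_1/(N_1+1)+O(1/x)$ and $\hat b(1)=2i/(1+N_n)$. Equation (20) becomes

$$\mathbf e\cdot\mathbf F=2\pi X\chi\langle\cos^{n+1}\phi\rangle\int_{-1}^1(1-\mu^2)^m\,b^n\left[\hat b(1)\frac{1+\mu}2e^{-iX(1+\mu)}-\hat b(\mu)e^{-2iX\mu}\right]d\mu .$$

As in (16), only the endpoint $\mu=1$ contributes. There the integral of $(1-\mu^2)^me^{-i\lambda\mu}$ has leading term $2^mm!\,(i/\lambda)^{m+1}e^{-i\lambda}$. The two terms have $\lambda=X$ and $\lambda=2X$, so they combine with the factor $1-2^{-m-1}$. Therefore

$$|\mathbf F|=4\pi|\chi|\langle\cos^{n+1}\phi\rangle\left|\frac{2N_1}{N_1+1}\right|^n\frac{m!\,(2^m-\frac12)}{|1+N_n|}\,X^{-m}\,[1+O(1/x)]. \tag{31}$$

Dividing (29) by (31), squaring, and using $(\delta^2X)^3=4n^3x$ gives (30). ∎

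For THG the ratio grows as $x^{2/3}$, and for the fifth harmonic as $x^{4/3}$. Both eventually fall below the linear ratio (1). The exponents are equal at $n=7$. The growth also has a different origin than in linear optics: the normalized forward intensity $|\mathbf F|^2$ decreases with size, and the backward intensity decreases faster.

For even $n$ the axial intensities of the charge source vanish, and Ref. [4] compares intensity maxima instead. Take these maxima over the two hemispheres, with or without the weight $|\cos\vartheta|$. By uniform convergence they tend to the corresponding maxima of (27), which are both positive. The asymmetry

$$R=\frac{I_{\rm forw}-I_{\rm back}}{I_{\rm forw}+I_{\rm back}}$$

therefore tends to a limit strictly between $-1$ and $1$. In linear scattering it tends to $1$.

Any source that radiates at normal incidence reverses the Mie effect. The main example is bulk THG, $\mathbf P=\chi_3(\mathbf E\cdot\mathbf E)\mathbf E$. Equations (19) and (25) give the backward amplitude

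$$|\mathbf F|\to\frac{16\pi|\chi_3|}{|N_1+N_3|\,|1+N_1|^3\,|1+N_3|}. \tag{32}$$

By (28), $I_{\rm forw}/I_{\rm back}=O(x^{-4/3})$, and so $R\to-1$.

### D. Integrated intensities

The efficiency in units of the geometric cross section is $Q^{(n)}=\pi^{-1}\int|\mathbf F|^2d\Omega'$. Because (25) is uniform, it may be integrated over all directions. The map $\hat{\mathbf r}_*\mapsto\mathbf d'$ has Jacobian $4\mu$, and hence

$$Q^{(n)}=16\pi\int_{\mu>0}\mu\,(2\mu)^{2n}\sum_{\mathbf e'}|\Pi|^2\,d\Omega+O\big(x^{-\min(n-1,3)/3}\big), \tag{33}$$

where the sum runs over two orthogonal polarizations. For the charge source the limit is

$$32\pi^2|\chi|^2\langle\cos^{2n}\phi\rangle\int_0^1\mu\,(2\mu)^{2n}(1-\mu^2)^{n-1}\left|\frac{\epsilon_1}{\epsilon_1\mu+\kappa_1}\right|^{2n}\left|\frac{\kappa_n}{\epsilon_n\mu+\kappa_n}\right|^2d\mu .$$

Thus the oscillations of $Q^{(n)}$ with size die out, and in the limit all harmonic power is reflected power. The linear efficiency contains an additional unit from the diffraction peak. The harmonics have no such term.

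## IV. Summary

We have carried nonlinear Mie theory to the optical limit for absorbing spheres, for every harmonic order and for charge, sheet and bulk sources. The pattern converges uniformly to the reflection formula (25), and the efficiency to (33). The Fraunhofer peak is replaced by the ring pattern (28), whose amplitude falls as $(ka)^{-(n-1)/3}$ with a universal nonzero constant.

The enhanced Mie effect found in Ref. [4] for SHG and THG is therefore confined to finite sizes. In that model the THG ratio eventually grows only as $(ka)^{2/3}$, and the ratio of the SHG maxima saturates. For bulk THG, backward scattering dominates forward scattering.

Absorption is essential to the proofs, and the constants are not uniform as ${\rm Im}\,\epsilon\to0$ or $|\epsilon|\to\infty$. Transparent droplets and perfect conductors are not covered. We have not determined the size at which the asymptotic laws become accurate for a particular metal. A comparison with the multipole series would settle this.
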